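\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{parskip}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ro}{\mathring{\mathcal R}}
\newcommand{\Rfin}{\mathring R}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\mindeg}{mindeg}

\title{Ribbon Links, Positive Links, and Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every ribbon link becomes the link of a standard toric Richardson variety in a type $A$ flag variety once its bands are sufficiently twisted. If arbitrary torus actions are allowed, the same holds for the boundary of any oriented ribbon surface. For type $A$ braid varieties we determine the associated links exactly: they are the links that have a Legendrian front with an oriented ruling and no crossing of negative degree. In particular, every positive link is the link of a braid variety.
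\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study which links arise from Richardson varieties and braid varieties in type $A$. The toric varieties alone turn out to produce all ribbon links, up to twisting.

\subsection{Toric Richardson varieties and ribbon links}

Let $v\leq w$ in $S_n$, and let $\Rfin_{v,w}\subseteq\overline R_{v,w}$ be the open and closed Richardson varieties, of dimension $d=\ell(w)-\ell(v)$. Galashin--Lam \cite{GL} attach to them the \emph{Richardson link}
\[
 \Lambda_{v,w}=\widehat{\beta(w)\beta(v)^{-1}}\subset S^3,
\]
where $\beta(\cdot)$ denotes the positive braid lift. The variety is \emph{standard toric} if the diagonal torus has a dense orbit. Martinez--Tyler \cite[Corollary~3.2]{MT} prove that this happens exactly when $\Lambda_{v,w}$ is smoothly slice, and exactly when $\Lambda_{v,w}$ has $n-d$ components. Their slice disks are ribbon, and they exhibit one nontrivial example, the knot $12n_{582}$ \cite[Section~8.4]{MT}. We prove a converse.

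A \emph{ribbon surface} is an oriented surface $S$ immersed in $S^3$, presented as a union of disjoint embedded disks and disjoint embedded bands. The ends of the bands are attached to the boundaries of the disks, and the bands may pass transversally through the interiors of the disks. A link is \emph{ribbon} if it bounds a ribbon surface all of whose components are disks. If $S$ has $r$ bands, let $S(t_1,\dots,t_r)$ be the result of adding $t_i$ full twists to the $i$th band. The handedness is chosen so that a twist adds two positive crossings to the oriented boundary.

\begin{theorem}\label{thm:ribbon}
Let $S$ be a ribbon surface with $r$ bands. For all sufficiently large $t_1,\dots,t_r$ there are $n$ and $v\leq w$ in $S_n$ such that
\[
 \Lambda_{v,w}=\partial S(t_1,\dots,t_r)
\]
and $[v,w]$ is a Boolean lattice of rank $n-\chi(S)$. In particular, $\Rfin_{v,w}$ is an algebraic torus and $\overline R_{v,w}$ is toric. If every component of $S$ is a disk, then $\overline R_{v,w}$ is standard toric.
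\end{theorem}

Thus, up to twisting of bands, the links of standard toric Richardson varieties are precisely the ribbon links. Twisting cannot be omitted; see Section~\ref{subsec:946}. It does not affect the following two statements.

\begin{corollary}\label{cor:alexander}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
 \item Up to units, the Alexander polynomials of the knots of standard toric Richardson varieties are exactly the products $f(t)f(t^{-1})$ with $f\in\Z[t]$ and $f(1)=\pm1$.
 \item Every link is a sublink of the link of a toric Richardson variety.
\end{enumerate}
\end{corollary}

The closest earlier result is Rudolph's theorem that every oriented ribbon surface can be braided \cite{Rudolph}. Reversing the negative bands of such a surface gives a quasipositive braid. A Richardson braid is far more constrained, since any two of its strands cross at most once positively and at most once negatively. Boolean Bruhat intervals of large rank are constructed in \cite{ELPSW,GKSB}; the point here is to control the link.

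The proof places the strands at points of a planar grid and assigns a small Richardson braid to each row and column. A parabolic double coset combines these into one Richardson braid, and its interval is the product of the small intervals. When the points follow two staircases, the rows and columns act as the gates of a planar circuit. The interval $[2143,3412]$ supplies a gate that crosses one band over another, and moving a point off its staircase makes bands pass through a disk.

\subsection{Braid Richardson links and nonnegative fronts}

Let $\beta$ be a positive word on $n$ strands with Demazure product $\delta(\beta)$, and let $u\leq\delta(\beta)$. The braid Richardson variety $\Ro_{u,\beta}$ has the associated link
\[
 L_{u,\beta}=\widehat{\beta\,\beta(u)^{-1}};
\]
see \cite{GLSBS,MT}. We call these \emph{braid Richardson links}. They have a description that mentions neither braids nor permutations.

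A \emph{Maslov potential} on the front of an oriented Legendrian link assigns an integer $\mu$ to each strand running between cusps, so that at every cusp the upper strand exceeds the lower one by $1$. We require $\mu$ to be odd exactly on the strands oriented to the right. The \emph{degree} of a crossing is the potential of the overstrand minus that of the understrand. A front with a Maslov potential is \emph{nonnegative} if no crossing has negative degree.

Normalize the HOMFLY polynomial by $a^{-1}P_+-aP_-=zP_0$ and $P_{\mathrm{unknot}}=1$. Every front for a link $L$ satisfies $\tb+1\leq\mindeg_aP_L$, where $\tb$ is the writhe minus the number of right cusps. Normal rulings are recalled in Section~\ref{sec:rulings}.

\begin{theorem}\label{thm:classification}
For an oriented link $L$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
 \item $L$ is a braid Richardson link.
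 \item $L$ has a nonnegative front with an oriented normal ruling.
 \item $L$ has a nonnegative front with $\tb+1=\mindeg_aP_L$.
\end{enumerate}
\end{theorem}

The equivalence of (ii) and (iii) is due to Rutherford \cite{Rutherford}, and (i)$\Rightarrow$(ii) comes from the usual Legendrian model of a braid variety \cite{CN,CGGS}. The new implication is (ii)$\Rightarrow$(i). It follows from a normal form that needs no ruling. Write $\Delta$ for the positive half twist. The \emph{$(-1)$-closure} of a positive braid is its Legendrian satellite on the unknot with $\tb=-1$ \cite{CN}.

\begin{theorem}\label{thm:normal-form}
A nonnegative front with $n$ right cusps is Legendrian isotopic to the $(-1)$-closure of $\Delta\beta$ for some positive word $\beta$ on $n$ strands. Conversely, every such closure has a nonnegative front.
\end{theorem}

The potential of a nonnegative front may take arbitrarily many values. We separate the strands of highest potential from the rest of the front and move them from the top to the bottom. This lowers their potential by two and keeps the front nonnegative. The process ends when only two values remain.

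A link is \emph{positive} if it has a diagram without negative crossings.

\begin{corollary}\label{cor:positive}
Every positive link is a braid Richardson link.
\end{corollary}

This is immediate for closures of positive braids. Martinez--Tyler show that positroid links are positive, and they realize the Perko knot, which is positive but not a positive braid closure \cite[Lemma~3.5 and Section~8.3]{MT}. Corollary~\ref{cor:positive} places the whole class of positive links between positroid links and braid Richardson links. Its proof uses the fronts of Tanaka \cite{Tanaka}, from which Hayden--Sabloff \cite{HS} deduced that positive links have Lagrangian fillings.

Because Theorem~\ref{thm:normal-form} gives a Legendrian isotopy, it also identifies the variety.

\begin{corollary}\label{cor:augmentation}
Let $F$ be a nonnegative front with an oriented normal ruling, and put one base point at each right cusp. The graded augmentation variety of $F$ is isomorphic to a braid Richardson variety $\Ro_{w_0,\beta}$.
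\end{corollary}

These augmentation varieties therefore carry the cluster structures of \cite{CGGLSS,GLSBS}. As another application, Section~\ref{subsec:double} gives a topologically slice braid Richardson knot whose variety has no dense standard orbit. So the slice criterion of \cite[Theorem~1.1]{MT} fails in the topological category.

Theorem~\ref{thm:ribbon} produces ordinary Richardson links, whereas Theorem~\ref{thm:classification} allows nonreduced words. We do not know whether every braid Richardson link is an ordinary Richardson link.

\subsection*{Conventions and organization}

Braids are motions of points in the plane, composed from left to right. The generator $\sigma_i$ is a counterclockwise half twist and gives a positive crossing. A positive word is reduced exactly when no two strands cross twice. In a front, the overstrand at a crossing is the one that descends from left to right.

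Section~\ref{sec:grid} assembles Richardson links from rows and columns, and Section~\ref{sec:ribbon} applies this to ribbon surfaces. Section~\ref{sec:fronts} proves the normal form for nonnegative fronts. Section~\ref{sec:rulings} deduces Theorem~\ref{thm:classification} and its corollaries. Sections~\ref{sec:fronts}--\ref{sec:rulings} do not depend on Sections~\ref{sec:grid}--\ref{sec:ribbon}. Section~\ref{sec:examples} contains examples.

\section{Richardson links from rows and columns}\label{sec:grid}

We first give a way to combine small Richardson braids into a large one. Algebraically, it is the standard factorization of a parabolic double coset indexed by a $0$--$1$ matrix.

Let $Z\subset\R^2$ consist of $n$ points. A \emph{row} or \emph{column} of $Z$ is its nonempty intersection with a horizontal or vertical line. We order rows from left to right and columns from bottom to top. A row or column $\lambda$ spans a segment, possibly a single point. A braid on $|\lambda|$ strands defines a motion of $Z$ supported near this segment, with $\sigma_i$ acting as the half twist along the $i$th subsegment.

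Choose $v_\lambda\leq w_\lambda$ in $S_{|\lambda|}$ for every row and every column, and set
\begin{equation}\label{eq:grid-braid}
 \gamma=\prod_{\text{rows }\lambda}\beta(v_\lambda)^{-1}\beta(w_\lambda)\
 \prod_{\text{columns }\lambda}\beta(w_\lambda)\beta(v_\lambda)^{-1}.
\end{equation}
The factors within each product have disjoint supports, so their order is immaterial.

\begin{proposition}\label{prop:grid}
The closure of $\gamma$ is $\Lambda_{v,w}$ for some $v\leq w$ in $S_n$ with
\[
 [v,w]\cong\prod_\lambda\,[v_\lambda,w_\lambda].
\]
\end{proposition}

\begin{proof}
Take a small $\epsilon>0$. Ordering $Z$ by $y+\epsilon x$ lists it row by row, and ordering it by $x+\epsilon y$ lists it column by column. Let $W_I,W_J\subseteq S_n$ be the parabolic subgroups that permute the rows in the first order and the columns in the second, each within itself.

We pass from the first projection to the second by rotating $Z$ counterclockwise through slightly less than a right angle. During the rotation, two points cross exactly when one is strictly northwest of the other, and then they cross once, positively. The rotation is therefore a braid $\beta(u)$. Read in the first projection,
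\[
 \gamma=\beta(a_0)^{-1}\beta(a_1)\cdot\beta(u)\,\beta(b_1)\beta(b_0)^{-1}\beta(u)^{-1},
\]
where $a_0\leq a_1$ in $W_I$ collect the row pairs and $b_0\leq b_1$ in $W_J$ collect the column pairs.

For $a\in W_I$ and $b\in W_J$, label the strands of $\beta(a)\beta(u)\beta(b)$ by the points of $Z$ that they follow in the middle factor. Two strands can cross in the first factor only if their points share a row, in the last only if they share a column, and in the middle only if they share neither. Hence the word is reduced:
\begin{equation}\label{eq:additive}
 \ell(aub)=\ell(a)+\ell(u)+\ell(b).
\end{equation}
It follows that $\gamma$ is conjugate to $\beta(w)\beta(v)^{-1}$, where $v=a_0ub_0$ and $w=a_1ub_1$.

By \eqref{eq:additive}, the map $(a,b)\mapsto aub$ is injective and order-preserving, and $u$ is the unique shortest element of $W_IuW_J$. Suppose $u\leq x\leq aub$. By the subword property, $x=a'u'b'$ with $a'\leq a$, $u'\leq u$, and $b'\leq b$. Applying the subword property to $u\leq x$ gives $u\in W_Iu''W_J$ for some $u''\leq u'$. Minimality forces $u''=u'=u$. Thus $[u,aub]$ is the image of $[e,a]\times[e,b]$ for all $a$ and $b$. Consequently $[v,w]\cong[a_0,a_1]\times[b_0,b_1]$.
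\end{proof}

\section{Circuits and ribbon surfaces}\label{sec:ribbon}

To prove Theorem~\ref{thm:ribbon}, we need configurations $Z$ for which the closure of \eqref{eq:grid-braid} can be read from a planar diagram. We encode such diagrams as circuits.

\subsection{Circuits}

\begin{definition}\label{def:circuit}
A \emph{circuit} has finite ordered sets $Z_0=\varnothing,Z_1,\dots,Z_h=\varnothing$ of \emph{points}, and for each $1\leq j\leq h$ an ordered list of \emph{gates}, called \emph{stage $j$}. A gate in stage $j$ has an interval of $Z_{j-1}$ as its inputs and an interval of $Z_j$ as its outputs. These intervals may be empty, and they partition $Z_{j-1}$ and $Z_j$ in the order of the gates. We require that two gates share at most one point.

Each gate has one of the following types and carries the indicated pair of permutations.
\[
\begin{array}{l|c|c|c|l}
 \text{type}&\text{inputs}&\text{outputs}&\text{stage}&(v_\lambda,w_\lambda)\\ \hline
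 \text{wire}&1&1&\text{any}&(e,s_1)\\
 \text{cup}&0&2&\text{any}&(e,s_1)\\
 \text{cap}&2&0&\text{any}&(e,s_1)\\
 \text{crossing}&2&2&\text{odd}&(s_1s_3,\ s_2s_1s_3s_2)\\
 \text{start}&0&1&\text{even}&(e,e)\\
 \text{fan}&1&m\geq0&\text{odd}&(e,\ s_1\cdots s_m)
\end{array}
\]
Starts and fans occur only in disjoint \emph{disk blocks}. A disk block of type $(k,m)$ consists of a start together with the next $k\geq0$ gates of its stage, which must be wires, and of the gates receiving their outputs, which must be a fan with $m$ outputs followed by $k$ wires.
\end{definition}

The \emph{diagram} of a circuit is the plane graph whose vertices are the gates and whose edges are the points. Stage $j$ is drawn from left to right at height $j$. In each disk block, we prolong the edge at the start to the right, across the $k$ neighboring wires.

Every point $p$ lies in one gate of an even stage and one gate of an odd stage. Number the even gates consecutively, first by stage and then by position, and let $x(p)$ be the number of the even gate containing $p$. Define $y(p)$ in the same way from the odd gates. Since two gates share at most one point, this embeds $Z=\bigsqcup_jZ_j$ in $\Z^2$. The odd gates are its rows and the even gates are its columns. Each row or column lists its inputs in order and then its outputs in order.

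Give each $p\in Z_j$ a \emph{tail}: the ray from $p$ in direction $(-1,1)$ if $j$ is even, and in direction $(1,-1)$ if $j$ is odd.

\begin{lemma}\label{lem:tails}
The tails are pairwise disjoint, and the tail of $p$ meets the row and column segments only at $p$.
\end{lemma}

\begin{proof}
Let $p\in Z_j$ with $j$ even, and suppose that $q\in Z$ is strictly northwest of $p$. The even gate of $q$ has stage at most $j$, and its odd gate has stage at least $j+1$. These stages are consecutive, so $q\in Z_j$. This is impossible, because both coordinates weakly increase along $Z_j$.

Hence the open northwest quadrant of $p$ contains no point of $Z$. It meets no segment either, since it would then contain the left or upper endpoint of that segment. For odd $j$ the same holds for the southeast quadrant. Finally, all tails are parallel, so two of them can meet only if one contains the initial point of the other.
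\end{proof}

We make one adjustment in each disk block; see Figure~\ref{fig:gates}. Let $p=(x_0,y_0)$ be the output of the start. It is alone in its column and first in its row. The $k$ wires following the start are the columns $x_0+1,\dots,x_0+k$, and each runs from below height $y_0$ to above it. Move $p$ to $(x_0+k+\frac12,y_0)$ and prolong its tail along the path of the motion.

The point $p$ is still alone in its column and first in its row. Its tail now crosses the $k$ columns once each and has no other new intersection with a segment. It remains disjoint from the other tails: a diagonal tail can meet the prolongation only at a lattice point, and Lemma~\ref{lem:tails} excludes these points. From now on $Z$ denotes the adjusted configuration.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=0.7pt]
 \draw[dashed] (0,0)--(-0.8,0.8) (1,0)--(0.2,0.8)
               (2,0)--(2.8,-0.8) (3,0)--(3.8,-0.8);
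 \draw (1,0)--(2,0);
 \draw (0,0) to[out=-30,in=225] (1.5,0) to[out=45,in=150] (3,0);
 \foreach \x in {0,1,2,3} \fill (\x,0) circle (2pt);
 \begin{scope}[xshift=7cm]
  \draw[dashed] (-0.8,0.8)--(0,0)--(2.5,0)
                (1,0.6)--(0.3,1.3) (2,1.2)--(1.5,1.7);
  \draw (2.5,0)--(4,0);
  \draw (1,-0.8)--(1,0.6)--(4,0.6) (2,-0.8)--(2,1.2)--(4,1.2);
  \fill (2.5,0) circle (2pt) (1,0.6) circle (2pt) (2,1.2) circle (2pt);
  \node[below] at (2.5,0) {$p$};
 \end{scope}
\end{tikzpicture}
\caption{Left: the two arcs of a crossing gate. Right: a disk block with $k=2$, after the adjustment. Tails are dashed.}
\label{fig:gates}
\end{figure}

\subsection{The surface of a circuit}

Let $\gamma$ be the braid \eqref{eq:grid-braid} of a circuit. Put $n=|Z|$ and $d=\sum_\lambda\bigl(\ell(w_\lambda)-\ell(v_\lambda)\bigr)$.

\begin{lemma}\label{lem:surface}
The closure of $\gamma$ bounds a ribbon surface of Euler characteristic $n-d$, obtained from the diagram by the following local replacements.
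\begin{enumerate}[label=\textup{(\alph*)},nosep]
 \item An edge becomes a thin strip perpendicular to the plane.
 \item A wire, cup, or cap joins its two strips by a half twist with a positive boundary crossing.
 \item A crossing joins its first input to its second output, and its second input to its first output, by disjoint strips. One passes over the other, in the same way at every crossing.
 \item A disk block of type $(k,m)$ becomes an oriented disk with $m$ strips attached. The strips of the $k$ wires pass through this disk once each.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the braided surface of Rudolph \cite{Rudolph}. Let $D$ be a large disk containing $Z$, and view $S^3$ as an open book with pages $D_\theta\cong D$. As $\theta$ runs around the circle, the tail of $p$ sweeps out a disk $E_p$. These disks are disjoint and bound the closure of the trivial braid. A half twist along an arc $\alpha$, performed at time $\theta$, attaches a half-twisted band with core $\alpha\subset D_\theta$. This band passes through $E_p$ once for each crossing of $\alpha$ with the tail of $p$. We perform the row braids near $\theta=0$ and the column braids near $\theta=\pi$.

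A wire, cup, cap, or fan is a product of half twists along its subsegments. For a crossing, note that $\sigma_2\sigma_1\sigma_3\sigma_2$ conjugates $\sigma_1$ and $\sigma_3$ to each other. Its braid is therefore
\begin{equation}\label{eq:crossing}
 (\sigma_1\sigma_3)^{-1}\sigma_2\sigma_1\sigma_3\sigma_2
 =\sigma_2\cdot(\sigma_1\sigma_3)\,\sigma_2\,(\sigma_1\sigma_3)^{-1}.
\end{equation}
Number the points of its row $1,2,3,4$. The first factor is the half twist along the segment from $2$ to $3$. The second is the half twist along the arc from $1$ to $4$ that passes below $2$ and above $3$. The tails of the inputs $1,2$ point upward and those of the outputs $3,4$ point downward. So the two arcs cross each other once and cross no tail, as in Figure~\ref{fig:gates}. They lie on different pages, so their bands are disjoint. Altogether the surface has $n$ disks and $d$ bands.

All bands lie near the sphere $\Sigma=D_0\cup D_\pi$. We may therefore shrink each $E_p$ to a thin strip around $E_p\cap\Sigma$, which is the union of the two copies of the tail. The surface now follows the graph in $\Sigma$ formed by the row segments in $D_0$, the column segments in $D_\pi$, and the doubled tails. Along this graph it has the forms (a)--(c). In a disk block, the $m$ bands of the fan join the strip of $p$ and the ends of the $m$ output strips in a chain, so their union is a disk. The tail of $p$ crosses the $k$ neighboring columns, which gives (d).

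It remains to compare this graph with the diagram. Orient $\Sigma$ by $D_\pi$ and contract each segment to a vertex. Counterclockwise around a column, the tails appear as the inputs in increasing order followed by the outputs in decreasing order. This is the cyclic order in the diagram. Around a row, the order in $D$ is the reverse, but $D_0$ has the opposite orientation in $\Sigma$, so the orders again agree. The prolonged tails cross the wires from left to right, with inputs below, in both pictures. A connected graph in an oriented sphere is determined up to isotopy by its cyclic orders. If the graph is disconnected, both surfaces are the split unions of the surfaces over its components.
\end{proof}

\subsection{Realizing a ribbon surface}

\begin{proof}[Proof of Theorem~\ref{thm:ribbon}]
Consider a disk of $S$ with $k$ ribbon singularities and $m$ band ends. A regular neighborhood is a ball containing the oriented disk, $k$ short core arcs transverse to it, and $m$ core arcs leaving its boundary. Up to orientation-preserving homeomorphism this depends only on $(k,m)$. It is also the model in Lemma~\ref{lem:surface}(d). We may thus isotope $S$ so that these balls are disjoint disk blocks placed along a plane.

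Outside the blocks, the cores of the bands form a tangle. Choose a generic diagram of it that avoids the blocks. After a planar isotopy, the diagram is a sequence of levels, each containing vertical strands and a single cup, cap, crossing, or block. If a crossing differs from the one in Lemma~\ref{lem:surface}(c), rotate it by a quarter turn, at the cost of one cup and one cap.

Regard the vertical strands as wires. Separate consecutive levels by at least two stages consisting only of wires, and choose the numbers of such stages so that crossings and fans lie in odd stages. Stages are allowed to be empty. Two gates now share at most one point, so we have a circuit.

Its surface $S'$ has the same oriented disks and the same band cores as $S$. Corresponding bands therefore differ by half twists. Their number is even, since both surfaces are oriented compatibly with the disks. Hence $S'=S(t_1^0,\dots,t_r^0)$ for some integers $t_i^0$.

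We can increase these integers independently. On the $i$th band choose a point $q\in Z_j$ joining two wires $G$ and $G'$ outside the blocks, in stages $j$ and $j+1$. Replace $q$ by consecutive points $q_0,\dots,q_{2t}$, where $q_0$ is the output of $G$ and $q_{2t}$ is the input of $G'$. Add caps on $\{q_0,q_1\},\dots,\{q_{2t-2},q_{2t-1}\}$ to stage $j+1$, and cups on $\{q_1,q_2\},\dots,\{q_{2t-1},q_{2t}\}$ to stage $j$. The result is a circuit. The core acquires a planar zigzag, and by Lemma~\ref{lem:surface}(b) the band acquires $t$ full twists.

Thus $S(t_1,\dots,t_r)$ is the surface of a circuit whenever $t_i\geq t_i^0$ for all $i$. By Proposition~\ref{prop:grid}, its boundary is $\Lambda_{v,w}$, where $[v,w]$ is a product of intervals from Definition~\ref{def:circuit}. Each $[e,s_1\cdots s_m]$ is Boolean, and so is every Bruhat interval of rank two. Hence $[v,w]$ is Boolean, of rank $d=n-\chi(S)$.

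By \cite[Theorem~1.2]{GKSB}, if $[v,w]$ is a lattice then $\Rfin_{v,w}$ is a torus and $\overline R_{v,w}$ is toric. If all components of $S$ are disks, then $\Lambda_{v,w}$ has $\chi(S)=n-d$ components, and \cite[Corollary~3.2]{MT} gives a dense standard orbit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alexander}]
The knot of a standard toric Richardson variety is slice, so its Alexander polynomial has the stated form by Fox--Milnor \cite{FM}. Conversely, Terasaka \cite{Terasaka} realizes every such polynomial by the boundary of a ribbon disk $S$. By the skein relation, adding a full twist to a band changes the Conway polynomial by $z\nabla_{L_0}$, where $L_0$ bounds the surface obtained by cutting that band. This is a two-component slice link, so $\nabla_{L_0}=0$ \cite{Kawauchi}. All the knots $\partial S(t_1,\dots,t_r)$ therefore have the same Alexander polynomial, and (a) follows from Theorem~\ref{thm:ribbon}.

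For (b), apply the theorem to a union of thin annuli whose cores form the given link. However the annuli are twisted, one boundary component from each gives a copy of that link.
\end{proof}

\section{Nonnegative fronts}\label{sec:fronts}

We now prove Theorem~\ref{thm:normal-form}. The argument alternates two operations: sorting the cusps, and exchanging the upper and lower halves of a front.

\subsection{The standard front}

We concatenate front tangles from left to right and write $A\otimes B$ for $A$ placed above $B$. A bar denotes reflection in a vertical line, and $\simeq$ denotes Legendrian isotopy. Positive words are front tangles without cusps.

Let $N_m$ consist of $m$ nested left cusps. Let $C_m$ consist of $m$ small vertical translates of a right cusp. Thus $C_m$ joins the $i$th upper strand to the $i$th lower strand, and each of its $\binom m2$ crossings has an upper strand descending over a lower strand. Reidemeister II and III moves give the usual identities
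\begin{equation}\label{eq:nest}
 N_m\simeq\overline C_m(\Delta\otimes1)\simeq\overline C_m(1\otimes\Delta).
\end{equation}
For a positive word $\beta$ on $n$ strands, put
\[
 F(\beta)=N_n(\beta\otimes1)C_n.
\]
By \eqref{eq:nest}, this is the $(-1)$-closure of $\Delta\beta$. Its smooth type is the closure of $\Delta\beta\Delta^{-2}$, or equivalently of $\beta\Delta^{-1}$. Give the upper strands potential $1$ and the lower strands potential $0$. The crossings of $\beta$ have degree $0$ and those of $C_n$ have degree $1$, so $F(\beta)$ is nonnegative.

\begin{lemma}\label{lem:flip}
Let $A$ and $B$ be front tangles with $m$ endpoints on each side. Then
\[
 N_m(A\otimes B)C_m\simeq N_m(A\overline B\otimes1)C_m
 \qquad\text{and}\qquad
 N_m(A\otimes B)C_m\simeq N_m(B\otimes A)C_m.
\]
Up to an overall even constant, the second isotopy preserves a Maslov potential on $B$ and lowers it by $2$ on $A$.
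\end{lemma}

\begin{proof}
Put $U(A,B)=\overline C_m(A\otimes B)C_m$. This is the Legendrian satellite of the standard unknot whose pattern is the closure of $A\overline B$ in $J^1S^1$. Isotopic patterns give isotopic satellites \cite{NT}, so we may slide the pattern along the unknot. A tangle that passes through a cusp is reflected in a vertical line. Hence
\[
 U(A,B)\simeq U(A\overline B,1)\qquad\text{and}\qquad U(A,B)\simeq U(\overline B,\overline A).
\]
The latter isotopy lowers the potential on $A$ by $1$ and raises it on $B$ by $1$.

The map $(x,y,z)\mapsto(-x,-y,z)$ is contact isotopic to the identity, through the lifts of rotations of the $(x,y)$-plane. It reflects fronts in a vertical line and shifts all potentials by the same odd constant. Thus $U(\overline B,\overline A)\simeq U(B,A)$. By \eqref{eq:nest}, the two assertions are now
\[
 U(\Delta A,B)\simeq U(\Delta A\overline B,1)\qquad\text{and}\qquad U(A,\Delta B)\simeq U(\Delta B,A).\qedhere
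\]
\end{proof}

\subsection{Sorting the cusps}

Pulling the cusps of a front to its two ends is a familiar operation; compare \cite{Ng}. We need to do it without creating crossings of negative degree.

Say that a cusp has \emph{type $k$} if its strands have potentials $k+1$ and $k$. A Reidemeister II move carries it across an adjacent strand of potential $j$ and creates two crossings. Their degrees are $k-j$ and $k+1-j$ if the strands of the cusp descend, and $j-k$ and $j-k-1$ if they ascend. The following moves therefore preserve nonnegativity:
\begin{equation}\label{eq:moves}
\begin{array}{c|cc}
 &j\leq k&j>k\\ \hline
 \text{left cusp}&\text{move up}&\text{move down}\\
 \text{right cusp}&\text{move down}&\text{move up.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:sort}
A nonnegative front is Legendrian isotopic to a nonnegative front $X\eta Y$ with the same cusps and potentials, where
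\begin{enumerate}[label=\textup{(\alph*)},nosep]
 \item $X$ consists of nests of left cusps, one for each type that occurs, with types decreasing from top to bottom;
 \item $\eta$ is a positive word;
 \item $Y$ is a stack of unnested right cusps, with types weakly increasing from top to bottom.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the cusps and crossings distinct $x$-coordinates. We treat the left cusps from left to right. Suppose that those already treated form an initial tangle $X$ as in (a), and let $c$ be the next one, of type $k$.

A planar isotopy moves $c$ to the left past a right cusp. It also moves $c$ past a crossing, unless $c$ lies between the two crossing strands. In that case the strand above $c$ is the understrand, of potential $j$, and the strand below is the overstrand, of potential $j'\geq j$. Either $j\leq k$ or $j'>k$. So \eqref{eq:moves} lets us move $c$ across one of the two strands, after which it passes the crossing. All new crossings lie to the right of $c$, and hence $c$ reaches $X$ in finitely many steps.

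The potentials of the strands leaving $X$ weakly decrease from top to bottom. By \eqref{eq:moves}, we can move $c$ into the gap that has potentials greater than $k$ above it and at most $k$ below it. This gap is the center of the nest of type $k$ if there is one, and otherwise it is the place for a new nest. Thus $c$ joins $X$.

Next treat the right cusps from right to left. Suppose that those already treated form a final tangle $Y$ as in (c), and let $c$ be the next one, of type $k$. Only crossings separate it from $Y$. If $c$ lies between the strands of the next crossing, then the strand above has potential $j'$ and the strand below has potential $j\leq j'$. Again \eqref{eq:moves} allows one of the two moves, and the new crossings lie to the left of $c$. So $c$ reaches $Y$.

If $c$ now lies inside a cusp of $Y$ of type $j$, move it up when $j\geq k$ and down when $j<k$. It can then be moved up past both strands of a cusp of larger type, or down past both strands of a cusp of smaller type. Thus $c$ joins $Y$.
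\end{proof}

\begin{lemma}\label{lem:top-layer}
Let $F$ be a nonnegative front with largest potential $K$. Then
\[
 F\simeq N_m(\alpha\otimes T)C_m,
\]
where $\alpha$ is a positive word on the strands of potential $K$, and $T$ is a nonnegative tangle formed by all the other strands, with their original potentials.
\end{lemma}

\begin{proof}
Put $F$ in the form $X\eta Y$ of Lemma~\ref{lem:sort}. Call the strands of potential $K$ \emph{high}, and let $m$ be their number. A high strand is the upper strand at both of its cusps. The high strands therefore enter $\eta$ in the top $m$ positions, from the top nest $N_m$. They leave as the upper strands of the bottom $m$ cusps of $Y$.

By nonnegativity, a high strand passes over every strand of lower potential that it meets. Let $\alpha$ be the subbraid of $\eta$ on the high strands and $\eta'$ the subbraid on the others. Since the first lies entirely over the second, we have
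\[
 \eta=(\alpha\otimes\eta')\,\pi
\]
in the braid group. Here $\pi$ is the positive shuffle in which the high strands descend to their final positions, with no crossings inside either family. Two positive words for the same braid are related by positive braid relations \cite{Garside}, and these are Legendrian isotopies. Each crossing of $\eta'$ comes from one of $\eta$, so its degree is nonnegative.

Write $\pi$ so that the high strands first descend together across all strands that end above the bottom $m$ cusps of $Y$. Reidemeister II moves retract the corresponding cusps and remove these crossings. The rest of $\pi$ and the bottom $m$ cusps form $C_m$. Take $T$ to consist of the other nests of $X$, the word $\eta'$, and the other cusps of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal-form}]
We have seen that $F(\beta)$ is nonnegative. Conversely, let $F$ be a nonnegative front. Add an even constant so that all potentials are at least $0$, and let $K\geq1$ be the largest. Write $F\simeq N_m(\alpha\otimes T)C_m$ as in Lemma~\ref{lem:top-layer}.

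If $K\geq2$, Lemma~\ref{lem:flip} gives $F\simeq N_m(T\otimes\alpha)C_m$. The boundary strands of $T$ have potential $K-1$, and the strands of $\alpha$ now have potential $K-2$. The crossings of $T$ keep their degrees, those of $\alpha$ have degree $0$, and those of $C_m$ have degree $1$. So the new front is nonnegative, with potentials in $[0,K-1]$.

By induction we may assume $K=1$. Every strand of $T$ then has potential $0$, so $T$ has no cusps and is a positive word. Lemma~\ref{lem:flip} gives $F\simeq F(\alpha\overline T)$. No step changes the number of cusps on any component, so this word has $n$ strands.
\end{proof}

The isotopy just constructed carries the given potential to that of $F(\beta)$, up to an overall constant.

\section{Rulings, positive links, and augmentation varieties}\label{sec:rulings}

It remains to decide when the word in Theorem~\ref{thm:normal-form} defines a nonempty variety. Rulings detect this.

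A \emph{normal ruling} of a front is a set of crossings, called \emph{switches}, with two properties. First, smoothing the switches horizontally produces closed curves, called \emph{eyes}, each with two cusps and no self-crossing. Second, the strands at a switch belong to different eyes, whose vertical extents there are nested or disjoint. The ruling is \emph{oriented} if all switches are positive crossings, that is, have even degree.

Rutherford \cite{Rutherford} proves that, for any front of a link $L$,
\begin{equation}\label{eq:rutherford}
 [a^{\tb+1}]\,P_L(a,z)=\sum_\rho z^{\#\text{switches}(\rho)-\#\text{eyes}(\rho)+1},
\end{equation}
where $\rho$ runs over the oriented normal rulings. In particular, their existence is invariant under Legendrian isotopy.

The next lemma is the known correspondence between rulings and Deodhar strata; see \cite{ACHLLW}. We include the short argument.

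\begin{lemma}\label{lem:ruling}
The front $F(\beta)$ has an oriented normal ruling if and only if $\delta(\beta)=w_0$. In that case exactly one such ruling has the maximal number of switches.
\end{lemma}

\begin{proof}
The crossings of $C_n$ have degree $1$, so all switches are letters of $\beta$. The left cusps pair the upper and lower strands in opposite orders, and the right cusps pair them in the same order. Hence the smoothing consists of eyes exactly when the unswitched letters have product $w_0$.

Consider a letter $s_i$, and let $x$ be the product of the unswitched letters before it. The two eyes there are nested if $xs_i>x$, and otherwise they are neither nested nor disjoint. So a letter may be switched only if it would increase length. The oriented rulings are therefore the distinguished $w_0$-subwords of $\beta$. These exist exactly when $w_0\leq\delta(\beta)$, and the positive distinguished subword is the only one with the maximal number of omitted letters \cite[Section~2.1]{MT}.
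\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Equation \eqref{eq:rutherford} and the bound $\tb+1\leq\mindeg_aP_L$ give (ii)$\Leftrightarrow$(iii).

Suppose $L=L_{u,\beta}$ with $u\leq\delta(\beta)$, and put $\beta'=\beta\,\beta(u^{-1}w_0)$. Since $\Delta=\beta(u)\beta(u^{-1}w_0)$, we have $\beta'\Delta^{-1}=\beta\,\beta(u)^{-1}$. The word $\beta'$ contains a reduced word for $w_0$ as a subword. By Lemma~\ref{lem:ruling}, the front $F(\beta')$ satisfies (ii).

Conversely, a front as in (ii) is Legendrian isotopic to some $F(\beta)$ by Theorem~\ref{thm:normal-form}. Then $F(\beta)$ has an oriented normal ruling, so $\delta(\beta)=w_0$ and $L=L_{w_0,\beta}$.
\end{proof}

The front determines the size of the variety. If it has $n$ right cusps, then $\beta$ has $n$ strands, and counting the crossings of $F(\beta)$ gives
\begin{equation}\label{eq:dimension}
 \dim\Ro_{w_0,\beta}=\ell(\beta)-\binom n2=\tb+n.
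\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
We use a theorem of Tanaka \cite{Tanaka}, which builds on Yokota \cite{Yokota}, in the form stated in \cite[proof of Lemma~3.1]{HS}. Every positive link has a front with two properties. Both strands at each crossing are oriented to the left, and smoothing all crossings gives disjoint closed curves with two cusps each. Switching every crossing is then an oriented normal ruling.

A strand oriented to the right meets no crossing. It is therefore the entire upper half or the entire lower half of one of these curves. Give it potential $1$ in the first case and $-1$ in the second, and give every strand oriented to the left potential $0$. Each cusp joins strands of opposite directions, so this is a Maslov potential. All crossings have degree $0$, and Theorem~\ref{thm:classification} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:augmentation}]
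The Chekanov--Eliashberg algebra of a front is generated by its crossings, its right cusps in degree $1$, and its base points in degree $0$ \cite{Ng,EN}. For a nonnegative front it is concentrated in nonnegative degrees. The graded augmentation variety is then the variety of characters of its zeroth homology. This homology is invariant under Legendrian isotopies respecting the potential and under moving base points along the link \cite{EN}.

The isotopy of Theorem~\ref{thm:normal-form} respects the potential and the number of right cusps on each component. So $F$ and $F(\beta)$ have isomorphic augmentation varieties, where $\delta(\beta)=w_0$ and $F(\beta)$ has one base point per strand of $\beta$. By \cite[Theorem~1.1]{ACHLLW}, the latter variety is $\Ro_{w_0,\beta}$.
\end{proof}

\section{Examples}\label{sec:examples}

We first recover a known torus from Proposition~\ref{prop:grid}. We then use Theorem~\ref{thm:classification} to separate smooth from topological sliceness, and finish with a ribbon knot that is not a braid Richardson knot.

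\subsection{The square grid}

Let $Z$ be the four corners of a square, and assign $(e,s_1)$ to both rows and both columns. Only one pair of points is in northwest--southeast position, so $u=s_2$. Proposition~\ref{prop:grid} gives
\[
 v=s_2=1324,\qquad w=s_1s_3\,s_2\,s_1s_3=4231,
\]
and $[v,w]$ is Boolean of rank four. This is the unexpected torus of \cite[Example~2.11]{GKSB}. Its surface is an unknotted annulus with four half twists, in agreement with the Solomon link found in \cite[Section~8.2]{MT}.

\subsection{A topologically slice knot without a dense orbit}\label{subsec:double}

Start with the usual front of the torus knot $T(4,5)$. It has four nested cusps at each end, and the top strand descends across the next three strands five times. Thus $\tb=15-4=11$. Insert an upward zigzag just before each descent and a downward zigzag just after it. This raises the potential of each descent by $2$. The resulting front $J$ has $\tb=1$, and all its crossings have degree $2$.

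Add a small upward translate of $J$, with potential increased by $1$. The two copies have opposite orientations and linking number $-1$. Each crossing of $J$ gives crossings of degrees $1,2,2,3$, and each cusp gives one crossing of degree $0$. We modify the front in two places where the copies run parallel, with potentials $k+1$ and $k$.

In the first place, let the upper strand zigzag down across the lower one and then zigzag back up. Each crossing is on the middle segment of a zigzag, which has potential $k$. This adds a full twist made of two crossings of degree $0$, and it changes the linking number to $0$.

In the second place, insert a left cusp of type $k$ between the strands. Let its upper and lower strands cross their outer neighbors, and close the two middle strands with a right cusp. This is a clasp made of two crossings of degree $0$.

We obtain a nonnegative front, with $\tb=1$, for the untwisted positive Whitehead double $W$ of $T(4,5)$. Switch all crossings of degree $0$ except those of the clasp. The eyes are the thin strips between the two copies, and they are disjoint at every switch. By Theorem~\ref{thm:classification}, $W=L_{w_0,\beta}$ for a positive word $\beta$ with $\delta(\beta)=w_0$.

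If $\beta$ has $n$ strands, then \eqref{eq:dimension} gives $\dim\Ro_{w_0,\beta}=n+1$. The standard torus has dimension $n-1$, so it has no dense orbit. On the other hand, $W$ has Alexander polynomial $1$ and is topologically slice by Freedman's theorem \cite{FQ}.

\subsection{A ribbon knot that needs twisting}\label{subsec:946}

By Lemma~\ref{lem:ruling} and \eqref{eq:rutherford}, the coefficient of the lowest power of $a$ in the HOMFLY polynomial of a braid Richardson link is monic in $z$. The mirror of $9_{46}$ is ribbon and quasipositive, and it has a Legendrian representative with $\tb=-1$ that bounds a Lagrangian disk \cite[Section~4]{HS}. Its HOMFLY polynomial is \cite{Atlas}
\[
 2-a^2-a^4+a^6-(a^2+a^4)z^2.
\]
The lowest coefficient is $2$, so this knot is not a braid Richardson knot. Hence the twisting in Theorem~\ref{thm:ribbon} is necessary even for quasipositive ribbon knots. The same knot attains the HOMFLY bound, so nonnegativity cannot be dropped from Theorem~\ref{thm:classification}.

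\end{document}
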